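# Stability criterion and Hopf bifurcation for boundary driven oscillations in a reaction-diffusion-advection model

Claude

*Autonomous unpublished manuscript*

An absorbing inlet can make a flowing activator-inhibitor medium oscillate. For the Martiel-Goldbeter model this is known from simulations and experiments. We prove it, and give a stability criterion for a general class of systems with an advected activator and an immobile inhibitor. In a long channel the steady state is unique, and its stability is governed by the top eigenvalue of a Schrödinger operator. Our conditions for stability and for instability hold for every ratio $\epsilon$ of the time scales and differ by a term of order $\epsilon$. At the critical flow speed, time-periodic solutions bifurcate. For the Martiel-Goldbeter model we obtain explicit bounds on this speed in an unbounded sector of the phase diagram. The sector contains the previously simulated parameters, and also media that have no convective instability at any speed. Finally, a sufficiently fast flow suppresses oscillations of every amplitude, even in a two-dimensional channel with no-slip walls.

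**Fresh fluid entering a channel washes the activator out of a layer next to the inlet. Across this layer the medium passes through concentrations at which its positive feedback is much stronger than it is downstream. The layer therefore acts as a potential well for perturbations, while the flow adds a constant loss. We show that this balance decides whether the channel oscillates, and that it fixes the frequency at onset.**

## I. INTRODUCTION

When a flow carries one species of a reacting mixture and leaves another behind, a stable uniform state can become convectively unstable [1,2]. Perturbations then grow as they travel but leave any fixed region, so a permanent wave pattern needs a source. In models of cAMP signaling in *Dictyostelium discoideum* [3,4], the upstream boundary can be that source [5].

Vidal-Henriquez *et al.* [6] studied this effect with an absorbing inlet. For one parameter set, they found numerically that a monotone steady profile loses stability through an oscillatory mode when the flow is slower than about 1.33 mm/min. They suggested that the effect occurs when an unstable regime lies near an excitable one. Eckstein *et al.* [7] later observed such oscillations, above a minimum flow speed, in cells that degrade little cAMP. To our knowledge, there has been no proof of the instability and no analytical criterion for it.

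Several of our tools have precedents. Global modes sustained by a locally unstable region are classical in open flows [8]. Hopf bifurcations have been analyzed for a nerve cable with a steady stimulus [9] and for fronts in the Cahn-Hilliard equation [10]. For skew-gradient systems, Yanagida [11] related stability for all time constants to the sign of the activator operator, and the qualitative form of our criterion is an analog of his. Related spectral enclosures for block operator matrices are given in Ref. 12, and the linearization of reaction-diffusion-ODE systems is treated in Ref. 13.

Here we obtain a quantitative criterion and an exact count of unstable eigenvalues (Theorem 1), periodic solutions and their onset frequency (Theorem 2), a proof of the instability for the actual Martiel-Goldbeter kinetics (Theorem 3), and global suppression in two dimensions (Theorem 4). No simulations are used.

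## II. THE REACTION-DIFFUSION-ADVECTION MODEL

The extracellular cAMP concentration $\gamma$ and the fraction $\rho$ of active receptors obey

$$\partial_t\gamma=D\partial_x^2\gamma-V\partial_x\gamma+k_e(s\Phi-\gamma),\qquad \partial_t\rho=k_1[f_2(1-\rho)-f_1\rho].$$

With the constants of Table I of Ref. 6,

$$f_1=\frac{1+18.5\gamma}{1+\gamma},\quad f_2=\frac{10+0.925\gamma}{1+10\gamma},\quad \Phi=\frac{10^{-4}+Y^2}{0.2575+Y^2},\quad Y=\frac{\rho\gamma}{1+\gamma},$$

$k_1=0.09\ \mathrm{min}^{-1}$, $D=0.024\ \mathrm{mm^2/min}$ and $k_es=2700\sigma/13$. The control parameters are the production rate $\sigma$, the degradation rate $k_e$ and the flow speed $V$.

Put $k=20\sigma/3$, and measure time in units of $1/k_1$ and length in units of $\sqrt{D/k}$. With $\epsilon=k_1/k$, $\theta=k_e/k$ and $v=V/\sqrt{Dk}$, the model becomes

$$\epsilon\,\partial_t\gamma=\partial_x^2\gamma-v\,\partial_x\gamma+F(\gamma,\rho),\qquad \partial_t\rho=G(\gamma,\rho)=d(\gamma)[R(\gamma)-\rho],\tag{1}$$

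where $F=s_0\Phi-\theta\gamma$, $s_0=405/13$, $d=f_1+f_2$ and $R=f_2/d$. The point $\sigma=0.45\ \mathrm{min}^{-1}$, $k_e=3\ \mathrm{min}^{-1}$ of Ref. 6 is $\epsilon=0.03$, $\theta=1$.

On the nullcline $\rho=R(\gamma)$ define

$$H=F,\qquad a=F_\gamma,\qquad b=-F_\rho G_\gamma,\qquad\text{so that}\qquad H'=a-b/d.$$

Theorems 1 and 2 hold for any system of the form (1) with the following property.

**(K)** The kinetics are analytic and $d>0$. There is a $\gamma_0>0$ such that $H>0$ on $[0,\gamma_0)$, $H<0$ beyond $\gamma_0$, $H'(\gamma_0)<0$, and $b>0$ on $(0,\gamma_0]$.

The Appendix verifies (K) for the Martiel-Goldbeter model with $0<\theta\le1$. We write $d_-$ and $d_+$ for the extreme values of $d$ on $[0,\gamma_0]$, and $b_+$ for the maximum of $b$ there.

The channel is $0<x<L$, with $\partial_x\gamma=0$ at the outlet. The variable $\rho$ is not transported and needs no boundary condition. We call a steady state *stable* if its spectrum lies in the open left half-plane, and *unstable* if it has an eigenvalue with positive real part. These properties imply nonlinear stability and instability in $H^1\times H^1$ (Ref. 14, Sec. 5.1).

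## III. NO-FLUX BOUNDARY CONDITION

We first check that the flow alone does not destabilize a finite channel. With no-flux conditions at both ends, the uniform state $\gamma_0$ is steady, and the eigenvalues $-\kappa$ of $\partial_x^2-v\partial_x$ are real and nonpositive. Each gives

$$\epsilon\lambda^2+(\epsilon d-a+\kappa)\lambda+d(\kappa-H')=0,$$

with coefficients evaluated at $\gamma_0$. If the well-mixed kinetics are stable, that is $a(\gamma_0)<\epsilon d(\gamma_0)$, all coefficients are positive. The channel is then stable for all $v$ and $L$, including in the convectively unstable regime.

On the infinite line, a mode with real wave number $q$ satisfies

$$\epsilon\lambda+q^2+ivq-a+\frac{b}{\lambda+d}=0.$$

If $a(\gamma_0)\le0$ and $\operatorname{Re}\lambda\ge0$, the left side has positive real part. Such a medium has no convective instability at any speed.

## IV. FIXED UPSTREAM BOUNDARY CONDITION

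From now on $\gamma(0,t)=0$.

### A. The steady profile

A steady state has $\rho=R(\gamma)$, $\gamma\ge0$ and

$$\gamma''-v\gamma'+H(\gamma)=0,\qquad\gamma(0)=\gamma'(L)=0.\tag{2}$$

At a maximum of $\gamma$ we have $H\ge0$, and the value $\gamma_0$ is excluded by uniqueness for the ODE. Hence $\gamma<\gamma_0$, and

$$\gamma'(x)=\int_x^Le^{-v(y-x)}H(\gamma(y))\,\mathrm dy>0\qquad(x<L).$$

Perturb $\gamma$ by $e^{\lambda t+vx/2}\psi(x)$ and eliminate the perturbation of $\rho$. For $\operatorname{Re}\lambda>-d_-$ this gives

$$T(\lambda)\psi=0,\qquad T(\lambda)=\epsilon\lambda-A+\frac{b}{\lambda+d},\qquad A=\partial_x^2-\frac{v^2}{4}+a,\tag{3}$$

with $\psi(0)=0$ and $\psi'(L)+\frac v2\psi(L)=0$. Here $a,b,d$ are evaluated on the profile. The operator $A$ describes the activator when the inhibitor is frozen. It is self-adjoint, with

$$\langle A\psi,\psi\rangle=\int_0^L\Big[\Big(a-\frac{v^2}4\Big)|\psi|^2-|\psi'|^2\Big]\mathrm dx-\frac v2|\psi(L)|^2.$$

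Its eigenvalues $\mu_1>\mu_2>\dots$ are simple and do not depend on $\epsilon$. Clearly $\mu_1\le\max a-v^2/4$.

**Lemma.** *There is an $L_0$, independent of $v$ and $\epsilon$, such that for $L\ge L_0$ and $v\ge0$ the steady state is unique, depends analytically on $v$, and satisfies $T(0)>0$. For each $v$, $\gamma(L)\to\gamma_0$ as $L\to\infty$.*

*Proof.* The operator $T(0)=-\partial_x^2+v^2/4-H'$ is positive if $v^2/4>\max H'$, so we may take $v$ bounded. Suppose that there are steady states $\gamma_n$, with $L_n\to\infty$ and $v_n\to v$, for which the lowest eigenvalue $\tau_n$ of $T(0)$ is nonpositive.

A subsequence converges locally to an increasing solution $\gamma_\infty$ on the half-line. Its limit at infinity is a zero of $H$, hence $\gamma_0$. By monotonicity, there are $X$ and $c>0$ such that $H'(\gamma_n)\le-c^2$ on $[X,L_n]$ for large $n$.

Normalize the positive ground states by $\max\psi_n=1$. On $[X,L_n]$ they satisfy $\psi_n''\ge c^2\psi_n$, and $\psi_n'(L_n)\le0$. They therefore decrease there, with $\psi_n\le2e^{-c(x-X)}$. In the limit we obtain an exponentially decaying eigenfunction $\psi\ge0$, $\psi\not\equiv0$, with eigenvalue $\tau\le0$. The positive function $\phi=e^{-vx/2}\gamma_\infty'$ solves the same differential equation with eigenvalue zero. Integration by parts gives

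$$\tau\int_0^\infty\psi\phi\,\mathrm dx=\psi'(0)\phi(0)>0,$$

a contradiction. Thus every steady state in a long channel has $T(0)>0$. The same compactness argument gives $\gamma(L)\to\gamma_0$.

Now integrate Eq. (2) backward from $\gamma=\eta\in(0,\gamma_0)$, $\gamma'=0$. Let $\ell(\eta)$ be the distance needed to reach $\gamma=0$. It is finite and smooth, and it tends to $0$ and $\infty$ at the two ends of the interval. So $\ell(\eta)=L$ has a solution.

At any such solution, $\partial_\eta\gamma$ has no zero in $[0,L]$. Otherwise $e^{-vx/2}\partial_\eta\gamma$, set to zero on the left of that point, would annul the quadratic form of $T(0)$. Hence $\ell'=\partial_\eta\gamma(0)/\gamma'(0)>0$ at every solution. This gives uniqueness, and the implicit function theorem gives analyticity. ∎

We assume $L\ge L_0$ below. Zero is then never an eigenvalue, so any change of stability is oscillatory.

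### B. The stability criterion

**Theorem 1.** *Let $\epsilon>0$, $v\ge0$ and $\Delta=\mu_1-\mu_2$.*

*(a) The steady state is stable if $\mu_1<\epsilon d_-$.*

*(b) It has exactly $2n$ eigenvalues with positive real part, counted with multiplicity, and none on the imaginary axis, if $\mu_n>\epsilon d_+$ and*

$$(\mu_n-\epsilon d_+)(\epsilon d_--\mu_{n+1})>\epsilon b_+.\tag{4}$$

*(c) It is unstable if $\mu_1>\epsilon\,(d_++5b_+/\Delta)$.*

In particular, at a given speed the channel is stable for every $\epsilon$ if $\mu_1\le0$, and unstable for all small $\epsilon$ if $\mu_1>0$.

*Proof.* Solve the differential equation (3) with $\psi(0)=0$, $\psi'(0)=1$, and put $\mathcal E(\lambda)=\psi'(L)+\frac v2\psi(L)$. In $\operatorname{Re}\lambda>-d_-$, the spectrum consists of the zeros of this analytic function, with their multiplicities. The real and imaginary parts of $\langle T(\lambda)\psi,\psi\rangle=0$ show that zeros with $\operatorname{Re}\lambda\ge0$ satisfy

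$$\epsilon\operatorname{Re}\lambda\le\mu_1,\qquad\epsilon|\operatorname{Im}\lambda|\le b_+/d_-.\tag{5}$$

Suppose that $\lambda=i\omega\ne0$ is an eigenvalue, with $\|\psi\|=1$. Write $\langle f\rangle=\int f|\psi|^2\mathrm dx$, $\bar\mu=\langle A\psi,\psi\rangle$ and $z=b/(d+i\omega)$. Then $A\psi=(i\epsilon\omega+z)\psi$. Taking the inner product with $\psi$ gives

$$\Big\langle\frac{b}{d^2+\omega^2}\Big\rangle=\epsilon,\qquad\bar\mu=\Big\langle\frac{bd}{d^2+\omega^2}\Big\rangle\in[\epsilon d_-,\epsilon d_+].\tag{6}$$

The first identity also controls the variance of $A$ in the state $\psi$:

$$\|(A-\bar\mu)\psi\|^2=\big\langle|z-\langle z\rangle|^2\big\rangle\le\Big\langle\frac{b^2}{d^2+\omega^2}\Big\rangle\le\epsilon b_+.\tag{7}$$

In case (a), Eq. (6) contradicts $\bar\mu\le\mu_1$. In case (b) we use the Temple-Kato argument [15]. Since $(A-\mu_n)(A-\mu_{n+1})\ge0$,

$$\|(A-\bar\mu)\psi\|^2\ge(\mu_n-\bar\mu)(\bar\mu-\mu_{n+1}).$$

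By (4) and (6), this contradicts (7). In both cases the imaginary axis is free of eigenvalues.

Next keep $A$ fixed, and deform $b(x)$ and $d(x)$ linearly to the constants $b_+$ and $d_-$. The quotient $b/d$ can only increase, so $T(0)$ stays positive. Equations (5)–(7) remain valid. By the argument principle, the number of zeros in the right half-plane does not change. At the end of the deformation, the eigenvalues are the roots of

$$\epsilon\lambda^2+(\epsilon d_--\mu_j)\lambda+(b_+-d_-\mu_j)=0,\qquad j=1,2,\dots$$

The constant terms are positive because $T(0)>0$. So index $j$ contributes two unstable roots if $\mu_j>\epsilon d_-$, and none if $\mu_j<\epsilon d_-$. This proves (a) and (b).

For (c), note that the lowest eigenvalue of $T(\lambda)$ is continuous in $\lambda\ge0$. It is positive at $\lambda=0$ and for large $\lambda$. Therefore

$$\langle T(\lambda)\psi,\psi\rangle<0\ \text{ for some }\lambda>0\text{ and some }\psi\quad\Longrightarrow\quad\text{two positive real eigenvalues.}\tag{8}$$

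Let $\beta=\sqrt{\epsilon b_+}$. Since $T(\beta/\epsilon)\le2\beta-A$, condition (8) holds if $\mu_1>2\beta$. If instead $\mu_1\le2\beta$, the hypothesis $\mu_1-\epsilon d_+>5\beta^2/\Delta$ forces $\beta<2\Delta/5$. Then $-\mu_2=\Delta-\mu_1>\Delta/5$, and (4) holds with $n=1$. ∎

Equation (3) also locates the mode. For $v>0$ and $\operatorname{Re}\lambda\ge0$, the maximum of $|\psi|$ is interior, and the second derivative test gives $a\ge v^2/4$ there. The Martiel-Goldbeter model has $a=-\theta$ at the inlet. The weighted mode thus peaks at a positive distance from the boundary, in agreement with the nucleation point reported in Ref. 6.

### C. Periodic solutions

Suppose that the steady state is unstable for some $v$, and let $v_H$ be the supremum of the unstable speeds. It is finite by Theorem 1(a).

**Theorem 2.** *At $v_H$ there are eigenvalues $\pm i\omega\neq0$. There are also speeds $v_j\to v_H$ at which Eq. (1) has nonconstant time-periodic solutions, with bounded periods, that converge to the steady state.*

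*If $\mu_1(v)>0$ for some $v$, let $v_*$ be the supremum of these speeds. Then $v_H<v_*$, and as $\epsilon\to0$,*

$$v_H\to v_*,\qquad\mu_1(v_H)=O(\epsilon),\qquad\epsilon\omega^2=\int_0^Lb\,\psi_1^2\,\mathrm dx+O(\sqrt\epsilon).\tag{9}$$

*Here $\psi_1$ is the normalized top eigenfunction of $A$ at $v_H$. If $\mu_1'(v_*)\ne0$, then $v_*-v_H=O(\epsilon)$.*

*Proof.* By (5) and continuity, there is an imaginary eigenvalue at $v_H$, and it is nonzero by the Lemma. For $v\ge v_H$ no eigenvalue has positive real part.

We show that no eigenvalue stays on the axis. The function $\mathcal E$ is analytic in $(v,\lambda)$. Near any $v_0$, its zeros close to the axis form finitely many Puiseux cycles $\lambda=\sum_jc_j(v_0-v)^{j/m}$. On either side of $v_0$, the real part of each branch vanishes identically or has a strict sign.

Let $S$ be the set of $v_0\ge v_H$ such that some branch is imaginary on a left neighborhood of $v_0$. The set is bounded, and by the local description it contains its supremum if it is nonempty. At $v_0=\max S$, label the cycle so that the imaginary branch corresponds to the positive root. All $c_j$ are then imaginary. The sum over the cycle, $m\sum_jc_{jm}(v_0-v)^j$, is therefore imaginary for $v>v_0$ too. None of the summed eigenvalues has positive real part there, so all of them are imaginary. This contradicts maximality, and $S$ is empty.

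Thus there are no imaginary eigenvalues for $v\ne v_H$ near $v_H$. The steady state is stable on the right of $v_H$ and unstable on the left.

Equation (1) is a smooth semilinear equation with a sectorial linear part, and its critical eigenvalues are finite in number and isolated. A center manifold (Ref. 14, Sec. 6.2) reduces it near $v_H$ to a family of ODEs. We apply the following case of the theorem of Chow, Mallet-Paret and Yorke [16]. Let an equilibrium of a smooth one-parameter family of ODEs have an invertible Jacobian at $v_H$, and let it be hyperbolic at all other nearby parameters. If it is stable on one side and unstable on the other, then nonconstant periodic orbits with bounded periods bifurcate at $v_H$. All of these hypotheses have been verified.

For the asymptotics, Theorem 1 gives $v_H<v_*$, $v_H\to v_*$ and

$$\epsilon d_-\le\mu_1(v_H)\le\epsilon(d_++5b_+/\Delta).$$

The gap $\Delta$ is bounded below near $v_*$. This proves the statements on $\mu_1$ and $v_*-v_H$. By (7), the component of $\psi$ orthogonal to $\psi_1$ is $O(\sqrt\epsilon)$. By (6), $\epsilon(d_-^2+\omega^2)\le\langle b\rangle\le\epsilon(d_+^2+\omega^2)$. The last part of (9) follows. ∎

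If the channel is stable at $v=0$, the same bifurcation argument applies at the infimum of the unstable speeds.

### D. Explicit thresholds

**Theorem 3.** *Consider the Martiel-Goldbeter model with $\sigma\ge0.45\ \mathrm{min}^{-1}$ and $0<k_e\le20\sigma/3$, in a sufficiently long channel. Put*

$$V_-=\sqrt{D\,(260\sigma/3-4k_e)},\qquad V_+=2\sqrt{D\,(160\sigma/3-k_e-7.3k_1)}.$$

*(a) The steady state has two positive real eigenvalues at $V=V_-$ and is stable for $V\ge V_+$. Hence periodic solutions bifurcate at a speed $V_H\in(V_-,V_+)$.*

*(b) If $k_e\le5\sigma/3$, the uniform medium has no convective instability at any speed.*

*(c) If $k_e/\sigma$ is small enough, the channel is stable at $V=0$. Periodic solutions then also bifurcate at a minimum speed in $(0,V_-)$.*

For the parameters of Ref. 6 this gives $0.80<V_H<1.40$ mm/min, an interval that contains the numerical value reported there.

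*Proof.* The hypotheses mean $\epsilon\le0.03$ and $0<\theta\le1$. On the nullcline write $H=h-\theta\gamma$ and $a=P-\theta$, where $h=s_0\Phi$. The Appendix shows that

$$d>7.3,\quad 0\le P<8,\quad b\le31\gamma P,\quad P\le\frac{2h}{\gamma(1+\gamma)},\quad 0.012<h<0.77.\tag{10}$$

(a) Since $\mu_1<8-\theta-v^2/4$, Theorem 1(a) gives stability for $v^2/4\ge8-\theta-7.3\epsilon$, which is $V\ge V_+$.

The speed $V_-$ corresponds to $v^2=13-4\theta$. Take $\lambda=23.7$. Then $\lambda+d>31$ and $\epsilon\lambda\le0.711$, so

$$-T(\lambda)=\partial_x^2+W,\qquad W\ge(1-\gamma)P-3.961.$$

Regard the slope $p=\gamma'$ as a function of $\gamma$, and set

$$r(\gamma)=3.2\,\frac{1-10\gamma}{1+10\gamma}.$$

The Appendix proves two facts. The point $x_1$ at which $\gamma=0.01$ satisfies $x_1>0.59$, and

$$r^2+p\,\frac{\mathrm dr}{\mathrm d\gamma}+(1-\gamma)P-3.961>0\qquad\text{for }\gamma\ge0.01.\tag{11}$$

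Let $\psi=\sinh2x$ on $[0,x_1]$, and continue it by $\psi'=r(\gamma(x))\psi$. Then $\psi''+W\psi>0$ in the interior of both pieces. Integration by parts gives

$$\langle T(\lambda)\psi,\psi\rangle<\big[2\coth2x_1-r(0.01)\big]\psi(x_1)^2+\Big[r(\gamma(L))+\frac v2\Big]\psi(L)^2.$$

The first bracket is less than $2.42-2.61$. In a long channel $\gamma(L)\ge0.4$, because $\gamma_0>0.5$, so the second is less than $-1.92+1.81$. Now (8) and Theorem 2 apply.

(b) Here $\theta\le1/4<h(1)$, so $\gamma_0>1$. Using $h(\gamma_0)=\theta\gamma_0$ in (10), we find $a(\gamma_0)\le2\theta/(1+\gamma_0)-\theta<0$. The claim follows from Sec. III.

(c) At $v=0$ we have $p^2=2\int_\gamma^{\gamma(L)}H\,\mathrm d\gamma$. Since $H>0.012-\theta\gamma$, a small $\theta$ and a long channel give $p^2>7$ wherever $\gamma\le2$.

Let $U=\gamma-\gamma^2/8$ for $\gamma\le2$ and $U=(1+\gamma)/2$ beyond. The positive $C^1$ function $u=U(\gamma(x))$ satisfies both boundary conditions, and

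$$Au=p^2U''-HU'+(P-\theta)U.$$

By (10), this is less than $-7/4+1.54$ for $\gamma<2$. For $\gamma>2$ it equals $\frac12[(1+\gamma)P-h-\theta]$, which is also negative. Testing against $\psi_1$ gives $\mu_1<0$, and the channel is stable. ∎

## V. 2-DIMENSIONAL RESULTS

So far, suppression at high speed has been a local statement. We now make it global and allow shear. In a rectangular channel, replace the transport terms of the Martiel-Goldbeter model (1) by $\nabla^2\gamma-v\,w(y)\partial_x\gamma$. The profile $w$ is continuous and positive inside the channel, and it may vanish at the walls. The inlet is absorbing, and the other sides have no flux.

Let $\Lambda(\tau)$ be the lowest Neumann eigenvalue of $-\partial_y^2+\tau w(y)$, and define

$$\Sigma(v)=\sup_{\alpha>0}\,[\Lambda(\alpha v)-\alpha^2].$$

We have $\Lambda(\tau)\to\infty$ as $\tau\to\infty$. Otherwise the normalized ground states would have a subsequence converging in $L^2$ to a nonzero $\phi$ with $\int w\phi^2=0$. Hence $\Sigma(v)\to\infty$. For uniform flow, $\Sigma=v^2/4$.

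**Theorem 4.** *Let $\Sigma(v)>590$. For every length $L$ and all $\epsilon,\theta>0$, all bounded solutions with $\gamma\ge0$ and $0\le\rho\le1$ converge exponentially in $L^2$ to one steady state.*

*Proof.* The region $\gamma\ge0$, $0\le\rho\le1$ is convex and invariant. In it $s_0\Phi_Y<40$, so

$$F_\gamma<40,\qquad|F_\rho|<40,\qquad|G_\gamma|<100,\qquad G_\rho<-7.3.$$

Choose $\alpha$ with $\Lambda(\alpha v)-\alpha^2>590$, and write the difference of two solutions as $e^{\alpha x}(\psi,\zeta)$. In the energy identity for $\psi$, the transport terms contribute

$$-\iint\big[|\nabla\psi|^2+(\alpha vw-\alpha^2)\psi^2\big]-\frac v2\int_{x=L}w\,\psi^2\le-590\|\psi\|^2.$$

It follows that

$$\epsilon\frac{\mathrm d}{\mathrm dt}\|\psi\|\le-550\|\psi\|+40\|\zeta\|,\qquad\frac{\mathrm d}{\mathrm dt}\|\zeta\|\le100\|\psi\|-7.3\|\zeta\|.$$

This comparison system is cooperative, and it is stable because $550\cdot7.3>4000$. So any two solutions approach each other exponentially. Comparing a solution with its own time translates shows that it converges to a steady state, which is then unique. ∎

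For uniform flow and $\sigma=0.45\ \mathrm{min}^{-1}$, the condition holds for $V\ge13.1$ mm/min. It is sufficient only and is not meant to be sharp.

## VI. CONCLUSIONS

### A. No-flux boundary

With a no-flux inlet, the uniform state of a finite channel is stable at every speed whenever the well-mixed kinetics are stable. An instability of such a medium under an absorbing inlet is therefore caused by the boundary.

### B. Fixed boundary

With an absorbing inlet, stability is decided by $\mu_1$ up to a correction of order $\epsilon$. The loss of stability is oscillatory and produces periodic solutions. Convective instability is not needed: Theorem 3 proves the effect for a sector of parameters that includes media stable at all speeds. For weak degradation it also proves that a minimum flow is required, as seen experimentally in Ref. 7.

We have not computed $L_0$, nor determined the direction of the bifurcation or the stability of the periodic solutions. The large-amplitude cycle of Ref. 6, with its upstream trigger wave, has not been constructed here.

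## APPENDIX: ESTIMATES FOR THE MARTIEL-GOLDBETER KINETICS

**1. The nullcline.** Put $g=10\gamma$ and $N=11+3.9425g+1.85925g^2$. Primes in this Appendix denote derivatives with respect to $\gamma$. On the nullcline,

$$d=\frac{N}{(1+\gamma)(1+g)},\quad R=\frac{(10+0.925\gamma)(1+\gamma)}{N},\quad Y=\frac{g(1+0.00925g)}{N},$$

$$P=\frac{s_0Y\Phi_Y}{\gamma(1+\gamma)},\qquad b=-\gamma(1+\gamma)Pd\,\frac{R'}{R}.$$

Since $f_1$ increases and $f_2$ decreases, $R'<0$, and so $b>0$ for $\gamma>0$. The inequality $Y\Phi_Y\le2\Phi$ gives the fourth bound in (10). Using $-R'/R<N'/N-1/(1+\gamma)$, we get

$$\frac{b}{\gamma P}\le\frac{28.425+371.85\gamma+185.925\gamma^2}{1+11\gamma+10\gamma^2}.$$

The bounds $d>7.3$, $Y<0.0788$ and $b\le31\gamma P$ now follow, in this order, because the quadratics

$$3.7-40.875\gamma+112.925\gamma^2,\quad0.8668-6.89331\gamma+13.72589\gamma^2,\quad2.575-30.85\gamma+124.075\gamma^2$$

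have negative discriminants. Consequently $h>0.012$ and

$$118(10^{-4}+Y^2)\le h\le121(10^{-4}+Y^2)<0.77.$$

The sign of $Y'$ is that of $110+20.35\gamma-1822.781875\gamma^2$. So $h$ has a single maximum, located between $0.25$ and $0.26$. Direct evaluation gives $h(0.1)>0.44$, $0.557<h(0.5)<0.558$ and $h(1)>0.26$.

For $\gamma\le0.1$ we have $h\ge2.36Y\ge1.4\gamma$. Together with the values above, this shows $h>\gamma$ on $[0,0.5]$. Since $H'<0$ beyond $0.26$, property (K) holds for $0<\theta\le1$, with $\gamma_0>0.5$.

**2. The gain $P$.** Explicitly,

$$P=\frac{Cg}{(1+0.1g)N^2}\left(\frac{1+0.00925g}{1+Y^2/0.2575}\right)^2,\qquad2418<C<2419.$$

At $g=1$, the polynomial $(1+0.075g)N^2-303g$ exceeds $0.47$ and has slope in $(-5.1,0)$. Its second derivative in $g$ exceeds $125$ for $g\ge0$, so it is positive there. Also $(1+0.00925g)^2(1+0.075g)\le1+0.1g$ for $g\le4$. Thus, for $g\le4$,

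$$Y^2\le g(1+0.1g)/303,\qquad P\le2419/303<8.$$

For $g\ge4$, the fourth bound in (10) gives $P<3$.

Using the last bound on $Y^2$ for $g\le1.6$, and $Y<0.0788$ otherwise, we get $Y^2/0.2575\le0.0152g$. Hence

$$P\ge\frac{2418\,g\,(1-0.012g)}{(1+0.1g)N^2}\qquad(g\le5).\tag{A1}$$

**3. The slope of the profile.** Let $v^2=13-4\theta$, so that $v\ge3.6-0.6\theta\ge3$. The slope satisfies $p(v-p')=H$ and vanishes at $\gamma(L)$. Suppose that $\bar p>0$ satisfies $\bar p(v-\bar p')>H$. At a point of contact we would have $p'>\bar p'$. Following the profile backward from the outlet therefore gives $p\le\bar p$.

We take

$$\bar p=0.0105+1.5\gamma\quad(g<0.1),\qquad\bar p=2.9g/N\quad(0.1\le g\le5),$$

and keep $\bar p$ constant for $g\ge5$, where it lies between $0.187$ and $0.188$. At $g=0.1$ the left value $0.0255$ exceeds the right value, so the comparison continues across the jump.

For $g\ge5$ we have $v\bar p>0.561>h$. For $g<0.1$ we have $h\le0.0121+1.21\gamma<1.5\bar p$. On the middle interval $(1+0.00925g)^2\le1+0.019g$, and $N^3[\bar p(v-\bar p')-H]/g$ is at least

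$$K=2.9(3.6-0.6\theta)N^2-84.1(11-1.85925g^2)-121gN(1+0.019g)-\frac{0.0121N^3}{g}+0.1\theta N^3.$$

This is affine in $\theta$, so it suffices to consider $\theta=0$ and $\theta=1$. Expanding, rounding down and completing a square gives, for $0.1\le g\le5$,

$$K|_{\theta=0}\ge320-440g+236g^2-84g^3+30g^4-\frac{16.2}g\ge(320-440g+177g^2)-\frac{16.2}g,$$

$$K|_{\theta=1}\ge243-448g+257g^2-55g^3+45g^4-\frac{16.2}g\ge(243-448g+240g^2)-\frac{16.2}g.$$

The first quadratic exceeds $187$ for $g\le0.35$ and $46.5$ everywhere. The second is at least $163$ for $g\le0.2$, at least $83$ for $g\le0.48$, and at least $33.9$ everywhere. In each range the quadratic exceeds $16.2/g$. Thus $p\le\bar p$, and in particular

$$x_1\ge\int_0^{0.01}\frac{\mathrm d\gamma}{\bar p}=\frac23\ln\frac{0.0255}{0.0105}>0.59.$$

**4. Proof of inequality (11).** We have $r'=-64/(1+g)^2$ and $r^2=10.24-40.96g/(1+g)^2$.

For $0.1\le g\le5$, insert $p\le\bar p$ and (A1), and multiply by $(1+0.1g)(1+g)^2N^2$. The left side of (11) is then bounded below by

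$$2418g(1-0.012g)(1-0.1g)(1+g)^2+(1+0.1g)\big[(6.279-28.402g+6.279g^2)N^2-185.6gN\big].$$

After expansion and rounding down, this is at least

$$759-2440g+1990g^2+359g^3-437g^4-8g^5+21g^6+2g^7.$$

This polynomial equals

$$32.7224832-36.581056\,(g-0.6)+(g-0.6)^2M,$$

where

$$M=1956.46912-154.6g-422.192g^2+19.36g^3+23.4g^4+2g^5.$$

Every term of $M$ is a convex function of $g^2$. At $g=2.5$ we have $M>343$ and $-10<\mathrm dM/\mathrm d(g^2)<0$. The tangent line gives $M>150$ for $g\le5$. Since $37^2<4\cdot32\cdot150$, the polynomial is positive.

For $5\le g\le10$ we have $r^2>4.55$, $p|r'|<0.34$ and $(1-\gamma)P\ge0$. For $g\ge10$ we have $r^2>6.85$, $p|r'|<0.34$ and $(1-\gamma)P\ge-h>-0.77$. Inequality (11) holds in both ranges.
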